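\documentclass[a4paper,10pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\action}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Divh}{\Div_h}

\title[Stochastic continuity equations with bounded velocity]
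{A short proof of well-posedness for stochastic continuity equations
on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider the continuity equation on a closed Riemannian manifold, with a
velocity field $u$ perturbed by non-degenerate Stratonovich noise.
Galimberti and Karlsen proved existence and uniqueness of weak $L^2$
solutions when $u$ is bounded, lies in $L^1_tW^{1,2}_x$, and has divergence
in $L^p_{t,x}$ with $p>d+2$, where $d$ is the dimension. We give a short
proof that uses only the boundedness of $u$. It rests on one estimate: the
mean pull-back of a tensor field by a smooth stochastic flow is controlled by
the supremum norm of the velocity. One choice of tensor gives existence, and
another gives uniqueness. No renormalization, commutator estimate, or maximal
parabolic regularity is needed.
\end{abstract}

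\maketitle

{\small \tableofcontents}

\section{Introduction and main results}\label{sec:intro}

A density $\rho$ carried by a velocity field $u$ on $\R^d$ obeys
$$
\partial_t\rho+\Div(\rho u)=0 .
$$
For Lipschitz $u$, the solution is the image of the initial mass under the
flow. For Sobolev or $BV$ fields with bounded divergence, well-posedness was
obtained by DiPerna and Lions \cite{DL} and Ambrosio \cite{Ambrosio} through
renormalization. Boundedness of $u$ alone is far from sufficient. The field
$u(x)=-\operatorname{sign}x$ on $\R$, for example, drives mass into a point.

Noise can prevent this behavior. Flandoli, Gubinelli, and Priola \cite{FGP}
showed that a Brownian perturbation of a H\"older velocity restores uniqueness
for the transport equation. Bounded measurable velocities were studied by
Mohammed, Nilssen, and Proske \cite{MNP}, and velocities in critical Lebesgue
spaces by Beck, Flandoli, Gubinelli, and Maurelli \cite{BFGM}. These works
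concern $\R^d$ with constant noise coefficients. For variable coefficients and
H\"older velocities on $\R^d$, see \cite{BT}. On compact manifolds, stochastic
flows with Sobolev drift were constructed by Zhang \cite{Zhang}. Regularization
by noise for the continuity equation on such manifolds is due to Galimberti and
Karlsen \cite{GK}, and our purpose is to give a simpler proof of their theorem.

Let $(M,h)$ be a smooth, closed, connected Riemannian manifold of dimension
$d\ge1$, and fix $T>0$. The equation is
\begin{equation}\label{eq:target}
d\rho+\Divh(\rho\,u)\,dt+\sum_{i=1}^N\Divh(\rho\,a_i)\circ dW^i(t)=0
\quad\text{in }[0,T]\times M .
\end{equation}
Here $u$ is a time-dependent vector field, $a_1,\dots,a_N$ are smooth vector
fields, and $W=(W^1,\dots,W^N)$ is a Brownian motion with respect to a complete
right-continuous filtration $\{\cF_t\}$ on $(\Omega,\cF,\P)$. The filtration may
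be larger than the one generated by $W$. We write
$\action{f}{g}=\int_Mfg\,dV_h$, and $V(\psi)$ for the derivative of a function
$\psi$ along a vector field $V$. The notion of solution is that of \cite{GK}.

\begin{definition}[weak $L^2$ solution]\label{def:sol}
Let $\rho_0\in L^2(M)$. We call $\rho\in L^\infty([0,T];L^2(\Omega\times M))$ a
weak $L^2$ solution of \eqref{eq:target} with initial datum $\rho_0$ if, for
every $\psi\in C^\infty(M)$, the process $\action{\rho(t)}{\psi}$ has a
continuous adapted modification and, for every $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:weak}
\begin{split}
\action{\rho(t)}{\psi}=\action{\rho_0}{\psi}
&+\int_0^t\Bigl\langle\rho(s),\,u(\psi)
+\frac12\sum_{i=1}^Na_i(a_i(\psi))\Bigr\rangle\,ds\\
&+\sum_{i=1}^N\int_0^t\action{\rho(s)}{a_i(\psi)}\,dW^i(s).
\end{split}
\end{equation}
\end{definition}

\begin{remark}
In the Stratonovich formulation, $\action{\rho}{\psi}$ is required to be a
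continuous semimartingale, the second order term is omitted, and $dW^i$ is
replaced by $\circ\,dW^i$. The two formulations are equivalent. Indeed, either
one, applied to the test function $a_i(\psi)$, shows that the covariation of
$\action{\rho}{a_i(\psi)}$ with $W^i$ is
$\int_0^t\action{\rho}{a_i(a_i(\psi))}\,ds$.
\end{remark}

\begin{theorem}[well-posedness]\label{thm:main}
Suppose that $u$ is bounded and measurable, and that $a_1(x),\dots,a_N(x)$ span
$T_xM$ for every $x\in M$. Then, for every $\rho_0\in L^2(M)$, equation
\eqref{eq:target} has a unique weak $L^2$ solution with initial datum $\rho_0$.
It satisfies
\begin{equation}\label{eq:L2}
\sup_{0\le t\le T}\EE\norm{\rho(t)}_{L^2(M)}^2\le C\norm{\rho_0}_{L^2(M)}^2,
\end{equation}
where $C$ depends only on $M,h,T,a_1,\dots,a_N$ and an upper bound for
$\norm{u}_\infty$.
\end{theorem}

Spanning fields always exist: embed $M$ in some $\R^N$ and project the
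coordinate fields onto $TM$. The fields used in \cite{GK} satisfy
$\frac12\sum_ia_i(a_i(\psi))=\Delta_h\psi-\frac12\sum_i(\Divh a_i)\,a_i(\psi)$
for all $\psi$. Comparing second order terms gives
\begin{equation}\label{eq:frame}
\frac12\sum_{i=1}^Na_i\otimes a_i=h^{-1},
\end{equation}
so these fields span. Theorem \ref{thm:main} therefore contains the main result
\cite[Theorem 1.3]{GK} and the $L^2$ estimate \cite[Theorem 8.1]{GK}. It also
removes the assumptions $u\in L^1_tW^{1,2}_x$ and $\Divh u\in L^p_{t,x}$,
$p>d+2$, made there.

The proof in \cite{GK} starts from the renormalization theorem of the companion
paper \cite{GKren}. It then constructs an irregular test function by Fredholm
theory in anisotropic Sobolev spaces, and smooths $u$ with the de Rham--Hodge
semigroup in order to control the divergence. None of these steps appears below.
We work with the stochastic flow $X_{s,t}$ of a \emph{smooth} velocity $v$, and
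prove in Section \ref{sec:smooth} that
\begin{equation}\label{eq:intro-key}
\norm{\EE\,X_{s,t}^*\tau}_\infty\le C(\norm{v}_\infty)\norm{\tau}_\infty
\end{equation}
for every smooth tensor field $\tau$. Taking $\tau=h$ bounds the derivative of
the flow, which gives uniqueness by duality on $M\times M$ (Section
\ref{sec:unique}). Taking $\tau$ to be the square of the unit $d$-vector bounds
the inverse Jacobian, which gives existence (Section \ref{sec:proof}). Apart
from basic stochastic calculus, we quote only the classical theory of flows with
smooth coefficients and a gradient estimate for the heat equation.

Several of the ideas have earlier sources. The closest is \cite{BFGM}, where
moments of derivatives are shown to solve a closed parabolic system, the
derivative is moved off the drift in an energy estimate, and uniqueness is
deduced by duality. That method has been developed for variable diffusion
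coefficients by Krylov \cite{Krylov} and by Luo and Zhao \cite{LZ}. On $\R^d$
with additive noise, moment bounds for $DX_{s,t}$ that depend only on
$\norm{v}_\infty$ are in \cite[Proposition 7]{MNP}, whose proof builds on an
estimate of Davie \cite{Davie}. Proving pathwise uniqueness through the equation
for $\EE[\rho\otimes\rho]$ is a device from nonlinear filtering, see \cite{LH}.
What we add is to combine these ideas and to replace the energy estimate by a
pointwise computation of Bochner type. This reduces the parabolic system to one
scalar inequality and gives the supremum bound \eqref{eq:intro-key} directly.

\section{Background material}\label{sec:background}

\subsection{Geometric framework}

We may assume \eqref{eq:frame}, and we do so from now on. Indeed, for spanning
fields, $g^{-1}=\frac12\sum_ia_i\otimes a_i$ defines a smooth metric $g$, and
$dV_h=m\,dV_g$ with $m$ smooth and positive. Since \eqref{eq:weak} involves $h$
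only through the measure $\rho\,dV_h$, the map $\rho\mapsto m\rho$ identifies
the solutions for $h$ with those for $g$. The norms defined by the two metrics
are equivalent.

We write $(\cdot,\cdot)$ and $\abs{\cdot}$ for the pointwise inner product and
norm of tensors, $\nabla$ for the Levi-Civita connection, and
$\Delta_h=\tr_h\nabla^2$ for the Laplacian on tensor fields. Repeated coordinate
indices are summed. The Lie derivative of a tensor field $\tau$ along $V$ is
\begin{equation}\label{eq:Lie}
\cL_V\tau=\nabla_V\tau+(\nabla V)\cdot\tau ,
\end{equation}
where $(\nabla V)\cdot\tau$ is the sum of one term
$(\nabla_jV^k)\,\tau_{\cdots k\cdots}$ for each lower index $j$ and one term
$-(\nabla_kV^j)\,\tau^{\cdots k\cdots}$ for each upper index $j$. The second
order part of $\cL_{a_i}^2\tau$ is thus $\nabla^2_{a_i,a_i}\tau$, and
\eqref{eq:frame} gives
\begin{equation}\label{eq:elliptic}
\frac12\sum_{i=1}^N\cL_{a_i}^2\tau=\Delta_h\tau+R\tau,
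\qquad \abs{R\tau}\le C\bigl(\abs{\tau}+\abs{\nabla\tau}\bigr),
\end{equation}
with $C$ depending only on $M$, $h$, the $a_i$, and the type of $\tau$.

The heat semigroup $P_r=e^{r\Delta_h}$ on functions preserves positivity and
constants. For smooth vector fields $F$ it satisfies the standard bound
\begin{equation}\label{eq:heat}
\norm{P_r\Divh F}_\infty\le C\bigl(1+r^{-1/2}\bigr)\norm{F}_\infty,\qquad r>0,
\end{equation}
whose derivation is recalled in Section \ref{sec:appendix}.

\subsection{Stochastic framework}\label{sec:flows}

The facts in this subsection hold for smooth vector fields on any closed
manifold, with no non-degeneracy assumption. We will use them on $M$ and on
$M\times M$. Let $v$ be a vector field that is smooth in $(t,x)$, and consider
\begin{equation}\label{eq:SDE}
dX_{s,t}=v(t,X_{s,t})\,dt+\sum_{i=1}^Na_i(X_{s,t})\circ dW^i(t),
\qquad X_{s,s}(x)=x .
\end{equation}
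We use the following results of Kunita \cite[Sections 4.6--4.9]{Kunita}.

\begin{enumerate}
\item[(F1)] The solutions form a flow of smooth diffeomorphisms, with
$X_{s,t}=X_{r,t}\circ X_{s,r}$ for $s\le r\le t$. The map $X_{s,t}$ is
measurable with respect to the increments of $W$ on $[s,t]$.

\item[(F2)] The flow, its spatial derivatives of all orders, and
$(DX_{s,t})^{-1}$ are almost surely continuous in $(s,t,x)$. Each of their
moments is bounded in $(s,t,x)$.

\item[(F3)] For a smooth tensor field $\tau$, It\^o's formula for the pull-back
reads
$$
X_{s,t}^*\tau=\tau+\int_s^tX_{s,r}^*\cA_r\tau\,dr
+\sum_{i=1}^N\int_s^tX_{s,r}^*\cL_{a_i}\tau\,dW^i(r),
$$
where $\cA_r=\cL_{v(r)}+\frac12\sum_i\cL_{a_i}^2$.
\end{enumerate}

The bounds in (F2) depend on derivatives of $v$. They serve only to justify the
next lemma, which is the usual backward Kolmogorov equation. A proof is included
in Section \ref{sec:appendix}.

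\begin{lemma}[backward equation]\label{lem:backward}
Fix $t\in(0,T]$ and a smooth tensor field $\tau$. Then
$\Theta(s)=\EE\,X_{s,t}^*\tau$ is smooth in $(s,x)$ for $0\le s\le t$, and
$$
\partial_s\Theta+\cA_s\Theta=0,\qquad\Theta(t)=\tau .
$$
\end{lemma}

\section{Smooth velocity and flow estimates}\label{sec:smooth}

In this section $v$ is smooth, $\norm{v}_\infty\le K$, and $X_{s,t}$ is the flow
of \eqref{eq:SDE} on $M$. Constants $C$ depend only on $M,h,T,K$, the $a_i$, and
the type of the tensor under consideration.

\begin{proposition}[mean pull-back of a tensor field]\label{prop:key}
For every smooth tensor field $\tau$ and all $0\le s\le t\le T$,
$$
\norm{\EE\,X_{s,t}^*\tau}_\infty\le C\norm{\tau}_\infty .
$$
\end{proposition}

\begin{proof}
Fix $t>0$, and set $\Theta(s)=\EE\,X_{s,t}^*\tau$ and $w=\abs{\Theta}^2$. We have
$\Delta_hw=2(\Theta,\Delta_h\Theta)+2\abs{\nabla\Theta}^2$. Hence Lemma
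\ref{lem:backward}, \eqref{eq:Lie}, and \eqref{eq:elliptic} give
\begin{equation}\label{eq:bochner}
-\partial_sw-\Delta_hw=-2\abs{\nabla\Theta}^2
+2\bigl(\Theta,\nabla_v\Theta+R\Theta\bigr)
+2\bigl(\Theta,(\nabla v)\cdot\Theta\bigr).
\end{equation}
Only the last term contains derivatives of $v$. It equals $Q^j_k\nabla_jv^k$,
where $Q$ is a fixed linear combination of metric contractions of
$\Theta\otimes\Theta$. In particular $\abs{Q}\le Cw$ and
$\abs{\nabla Q}\le C\abs{\Theta}\abs{\nabla\Theta}$. With $F^j=Q^j_kv^k$, the
product rule gives
$$
Q^j_k\nabla_jv^k=\Divh F-v^k\nabla_jQ^j_k .
$$
So the right-hand side of \eqref{eq:bochner} is at most
$\Divh F-2\abs{\nabla\Theta}^2+C\abs{\Theta}\abs{\nabla\Theta}+Cw$. By Young's
inequality,
\begin{equation}\label{eq:scalar}
-\partial_sw-\Delta_hw\le\Divh F+Cw,\qquad\abs{F}\le Cw .
\end{equation}

Duhamel's formula reads
$$
w(s)=P_{t-s}w(t)+\int_s^tP_{r-s}\bigl(-\partial_rw-\Delta_hw\bigr)(r)\,dr .
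$$
Since $P_r$ preserves positivity, \eqref{eq:scalar} and \eqref{eq:heat} yield
$$
\norm{w(s)}_\infty\le\norm{\tau}_\infty^2
+C\int_s^t\bigl(1+(r-s)^{-1/2}\bigr)\norm{w(r)}_\infty\,dr .
$$
For $\lambda>0$, the finite number
$m_\lambda=\sup_{0\le s\le t}e^{-\lambda(t-s)}\norm{w(s)}_\infty$ therefore
satisfies
$$
m_\lambda\le\norm{\tau}_\infty^2
+C\bigl(\lambda^{-1}+\sqrt{\pi/\lambda}\,\bigr)m_\lambda .
$$
Choose $\lambda$, depending only on $C$, so that the coefficient of $m_\lambda$
on the right is at most $\frac12$. Then
$\norm{w(s)}_\infty\le2e^{\lambda T}\norm{\tau}_\infty^2$.
\end{proof}

Let $\abs{DX_{s,t}}$ be the Hilbert--Schmidt norm of the differential, and let
$J_{s,t}=\abs{\det DX_{s,t}}$ be the Jacobian with respect to $dV_h$.

\begin{corollary}[derivative and Jacobian]\label{cor:flow}
For all $0\le s\le t\le T$ and $x\in M$,
$$
\EE\abs{DX_{s,t}(x)}^2\le C,\qquad\EE\,J_{s,t}(x)^{-2}\le C .
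$$
\end{corollary}

\begin{proof}
For the first bound take $\tau=h$, and note that
$\tr_hX_{s,t}^*h=\abs{DX_{s,t}}^2$. For the second, let
$\nu=e_1\wedge\dots\wedge e_d$, where $e_1,\dots,e_d$ is a local orthonormal
frame of $TM$. Since $\nu$ is determined up to sign, $\tau=\nu\otimes\nu$ is a
global smooth tensor field. It has constant nonzero norm, and
$X_{s,t}^*\tau=J_{s,t}^{-2}\,\tau$.
\end{proof}

We now fix smooth vector fields $u_n$ such that
\begin{equation}\label{eq:un}
\norm{u_n}_\infty\le C\norm{u}_\infty,\qquad
u_n\to u\quad\text{in }L^2([0,T]\times M).
\end{equation}
To obtain them, write $u=\frac12\sum_i(u,a_i)\,a_i$ by \eqref{eq:frame}, and
approximate each bounded function $(u,a_i)$ in $L^2$ by smooth functions with
the same bound. Let $X^n_{s,t}$ be the flow of \eqref{eq:SDE} with $v=u_n$, and
$J^n_{s,t}$ its Jacobian. Corollary \ref{cor:flow} holds for these flows with a
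constant independent of $n$.

\section{Duality method and uniqueness for weak solutions}\label{sec:unique}

For a vector field $V$ on $M$, let $\widehat V(x,y)=(V(x),V(y))$ be the
corresponding field on $M\times M$. We use $\action{\cdot}{\cdot}$ also for the
$L^2$ pairing on $M\times M$. The equation is linear, so uniqueness amounts to
the following statement.

\begin{proposition}[uniqueness]\label{prop:unique}
A weak $L^2$ solution $\rho$ of \eqref{eq:target} with $\rho_0=0$ vanishes.
\end{proposition}

\begin{proof}
\texttt{Step 1:} The two-point equation. Fix $t\in(0,T]$ with
$\rho(t)\in L^2(\Omega\times M)$, as is the case for almost every $t$. We claim
that, for all $\Phi\in C^\infty([0,t]\times M\times M)$,
\begin{equation}\label{eq:two-point}
\EE\action{\rho(t)\otimes\rho(t)}{\Phi(t)}
=\EE\int_0^t\Bigl\langle\rho(s)\otimes\rho(s),\,
\partial_s\Phi+\widehat u(\Phi)
+\frac12\sum_{i=1}^N\widehat a_i(\widehat a_i(\Phi))\Bigr\rangle\,ds .
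\end{equation}
First let $\Phi=\eta(s)\psi(x)\chi(y)$. Then \eqref{eq:two-point} is the
expectation of It\^o's product rule for
$\eta(s)\action{\rho(s)}{\psi}\action{\rho(s)}{\chi}$, by \eqref{eq:weak} and
the identity
$$
\tfrac12\widehat a_i\bigl(\widehat a_i(\psi\otimes\chi)\bigr)
=\tfrac12a_i(a_i(\psi))\otimes\chi+a_i(\psi)\otimes a_i(\chi)
+\tfrac12\psi\otimes a_i(a_i(\chi)),
$$
whose middle term accounts for the covariation. The stochastic integrals have
mean zero. Indeed, \eqref{eq:weak} and Doob's inequality give
$\EE\sup_s\action{\rho(s)}{\psi}^2<\infty$, so that
$$
\EE\Bigl(\int_0^t\action{\rho}{\psi}^2\action{\rho}{a_i(\chi)}^2\,ds\Bigr)^{1/2}
<\infty
$$
by the Cauchy--Schwarz inequality, and the Burkholder--Davis--Gundy inequality
applies. The same holds with $\psi$ and $\chi$ interchanged.

Both sides of \eqref{eq:two-point} are continuous in $\Phi$ for the $C^2$ norm.
Finite sums of products $\eta(s)\psi(x)\chi(y)$ are dense for this norm, as one
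sees by embedding $M$ in a Euclidean space and approximating by polynomials.
This proves the claim.

\medskip
\texttt{Step 2:} The test function. Fix $\varphi\in C^\infty(M)$ and set
$$
\Phi_n(s,x,y)=\EE\bigl[\varphi(X^n_{s,t}(x))\,\varphi(X^n_{s,t}(y))\bigr].
$$
The map $(x,y)\mapsto(X^n_{s,t}(x),X^n_{s,t}(y))$ is the stochastic flow on
$M\times M$ of the fields $\widehat u_n,\widehat a_1,\dots,\widehat a_N$. By
Lemma \ref{lem:backward}, applied to the function $\varphi\otimes\varphi$, the
function $\Phi_n$ is smooth and
$$
\partial_s\Phi_n+\widehat u_n(\Phi_n)
+\frac12\sum_{i=1}^N\widehat a_i(\widehat a_i(\Phi_n))=0,
\qquad\Phi_n(t)=\varphi\otimes\varphi .
$$
By the chain rule and Corollary \ref{cor:flow},
$$
\abs{\nabla_x\Phi_n}+\abs{\nabla_y\Phi_n}
\le2\norm{\varphi}_\infty\norm{\nabla\varphi}_\infty
\sup_{s,x}\EE\abs{DX^n_{s,t}(x)}\le C_\varphi ,
$$
uniformly in $n$. Inserting $\Phi_n$ in \eqref{eq:two-point} and using the
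Cauchy--Schwarz inequality in $x$ and $y$, we obtain
\begin{align*}
\EE\action{\rho(t)}{\varphi}^2
&=\EE\int_0^t\action{\rho(s)\otimes\rho(s)}
{(\widehat u-\widehat u_n)(\Phi_n)}\,ds\\
&\le C\,C_\varphi\int_0^t\EE\norm{\rho(s)}_{L^2(M)}^2\,
\norm{u(s)-u_n(s)}_{L^2(M)}\,ds .
\end{align*}
The right-hand side tends to zero by \eqref{eq:un}. Since $\varphi$ is
arbitrary, $\rho(t)=0$ for almost every $t$, and then for every $t$ by
\eqref{eq:weak}.
\end{proof}

\section{Proof of main result, Theorem \ref{thm:main}}\label{sec:proof}

In view of Proposition \ref{prop:unique}, it remains to construct a solution
that satisfies \eqref{eq:L2}.

\subsection{Approximate solutions}

Given $\rho_0\in L^2(M)$, define the progressively measurable process
$$
\rho_n(t)=\bigl(\rho_0/J^n_{0,t}\bigr)\circ\bigl(X^n_{0,t}\bigr)^{-1}.
$$
A change of variables gives
$\action{\rho_n(t)}{\psi}=\action{\rho_0}{\psi\circ X^n_{0,t}}$. By It\^o's
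formula for $\psi(X^n_{0,t}(x))$ and the stochastic Fubini theorem, $\rho_n$
satisfies \eqref{eq:weak} with $u_n$ in place of $u$. The same change of
variables and Corollary \ref{cor:flow} give
\begin{equation}\label{eq:L2n}
\EE\norm{\rho_n(t)}_{L^2(M)}^2
=\int_M\rho_0^2\;\EE\bigl[1/J^n_{0,t}\bigr]\,dV_h
\le C\norm{\rho_0}_{L^2(M)}^2,
\end{equation}
uniformly in $n$ and $t$.

\subsection{Passage to the limit}

Let $\cH$ be the Hilbert space of progressively measurable processes in
$L^2(\Omega\times[0,T];L^2(M))$. By \eqref{eq:L2n}, along a subsequence,
$\rho_n\rightharpoonup\bar\rho$ in $\cH$. Fix $t$ and $\psi$, and write
$I_{t,\psi}(\rho)$ for the right-hand side of \eqref{eq:weak}. By It\^o's
isometry, $I_{t,\psi}:\cH\to L^2(\Omega)$ is a continuous affine map, and hence
weakly continuous. Moreover,
$$
\action{\rho_n(t)}{\psi}=I_{t,\psi}(\rho_n)
+\int_0^t\action{\rho_n(s)}{(u_n-u)(\psi)}\,ds ,
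$$
and the last term tends to zero in $L^2(\Omega)$ by \eqref{eq:un} and
\eqref{eq:L2n}. Thus
$\action{\rho_n(t)}{\psi}\rightharpoonup I_{t,\psi}(\bar\rho)$ in $L^2(\Omega)$.

Together with \eqref{eq:L2n}, this shows that, for \emph{every} $t$, the
sequence $\rho_n(t)$ converges weakly in $L^2(\Omega\times M)$. The limit
$\rho(t)$ satisfies \eqref{eq:L2} and
$\action{\rho(t)}{\psi}=I_{t,\psi}(\bar\rho)$. It is measurable in $t$, because
all the $\rho_n(t)$ lie in the separable subspace of $\sigma(W)$-measurable
elements. By dominated convergence in $t$, we also have
$\rho_n\rightharpoonup\rho$ in $L^2(\Omega\times[0,T]\times M)$. Hence
$\rho(t)=\bar\rho(t)$ for almost every $t$, and \eqref{eq:weak} holds for every
$t$. Its right-hand side is the required continuous adapted modification of
$\action{\rho(t)}{\psi}$. This completes the proof of Theorem \ref{thm:main}.
\qed

\section{Appendix}\label{sec:appendix}

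\subsection{Heat kernel bound}

The Li--Yau inequality \cite[Theorem 1.3]{LY} states that every positive
solution $f$ of $\partial_rf=\Delta_hf$ on $(0,\infty)\times M$ satisfies
$$
\frac{\abs{\nabla f}^2}{f^2}-2\,\frac{\partial_rf}{f}\le C\Bigl(1+\frac1r\Bigr),
$$
where $C$ depends only on $d$ and a lower bound for the Ricci curvature. Let
$f(r,\cdot)$ be the heat kernel with pole at $x$, so that $\int_Mf\,dV_h=1$ and
$\int_M\partial_rf\,dV_h=0$. Multiply the inequality by $f$ and integrate. The
Cauchy--Schwarz inequality then gives
$$
\Bigl(\int_M\abs{\nabla f}\,dV_h\Bigr)^2
\le\int_M\frac{\abs{\nabla f}^2}{f}\,dV_h\le C\Bigl(1+\frac1r\Bigr).
$$
Since $(P_r\Divh F)(x)=-\int_M(\nabla f,F)\,dV_h$, the bound \eqref{eq:heat}
follows.

\subsection{Proof of Lemma \ref{lem:backward}}

By (F2), we may differentiate in $x$ under the expectation, and all spatial
derivatives of $\Theta$ are continuous in $(s,x)$. Let $s<r\le t$. By (F1),
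$X_{s,t}^*\tau=X_{s,r}^*X_{r,t}^*\tau$, and the maps $X_{s,r}$ and $X_{r,t}$ are
independent. Hence $\Theta(s)=\EE\,X_{s,r}^*\Theta(r)$. Apply (F3) to the
deterministic field $\Theta(r)$. The stochastic integrals have mean zero by
(F2), so
$$
\Theta(s)-\Theta(r)
=\int_s^r\EE\,X_{s,\sigma}^*\cA_\sigma\Theta(r)\,d\sigma .
$$
The integrand is continuous in $(s,\sigma,r)$, again by (F2), and equals
$\cA_s\Theta(s)$ when $s=\sigma=r$. Dividing by $r-s$ and letting $r\downarrow s$
or $s\uparrow r$, we obtain $\partial_s\Theta=-\cA_s\Theta$. Smoothness in $s$
follows from this equation. \qed

\end{document}
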